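\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gtop}{g_{\mathrm{top}}}
\newcommand{\ga}{g_{\mathrm{alg}}}
\newcommand{\gz}{g_{\Z}}
\newcommand{\gT}{g_{\mathrm{T}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}

\title{The optimal classical bounds for the topological slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the two conjectures of Feller and Lewark on the algebraic genus, for all links. The algebraic genus equals the $\Z$--slice genus, and it is the largest topological slice genus of a link with a given Seifert matrix. More precisely, the topological slice genera that occur in an S-equivalence class are exactly the integers between an extension of Taylor's invariant to links and the algebraic genus. We also show that a Seifert surface may have to be stabilized before it realizes the algebraic genus.
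\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine what the S-equivalence class of a link says about its topological slice genus. A \emph{slice surface} for a link $L\subset S^3$ is a compact, connected, oriented, locally flat surface $\Sigma$, properly embedded in $B^4$, with oriented boundary $L$. The \emph{topological slice genus} $\gtop(L)$ is the least genus of a slice surface. The \emph{$\Z$--slice genus} $\gz(L)$ is the least genus of one with $\pi_1(B^4\setminus\Sigma)\cong\Z$. If $L$ has $r$ components, its \emph{algebraic genus} $\ga(L)$ is the least $g$ such that deleting the last $2g+r-1$ rows and columns of some Seifert matrix of $L$ leaves a matrix $W$ with $\det(tW-W^\top)$ a unit of $\Lambda=\Z[t^{\pm1}]$.

Feller and Lewark introduced $\ga$, showed that it depends only on the S-equivalence class of the Seifert matrices, and deduced from Freedman's work that
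\begin{equation}\label{eq:FL}
\gtop(L)\leq\gz(L)\leq\ga(L)
\end{equation}
for all links \cite[Theorem~1, Proposition~10]{FL18}. They conjectured that this is sharp in two senses \cite[Questions~1 and~2]{FL18}. We prove both conjectures.

\begin{thm}\label{thm:equal}
For all links $L$, $\gz(L)=\ga(L)$.
\end{thm}

\begin{thm}\label{thm:optimal}
Every Seifert matrix of a link $L$ is also a Seifert matrix of a link $L'$ with $\gtop(L')=\ga(L)$.
\end{thm}

So no upper bound for $\gtop$ that is computed from a Seifert matrix can ever be smaller than $\ga$. The link $L'$ is easy to describe. Write a Seifert surface of $L$ as a disk with bands, and tie sufficiently many trefoils, all of one handedness, into every band.

\subsection{Earlier work on the two conjectures}
Theorem~\ref{thm:equal} was proved for knots by Feller and Lewark \cite{FL24}, and for boundary links by Feller, Park and Powell \cite{FPP}. The first proof passes through the Blanchfield pairing and the work of Borodzik and Friedl on algebraic unknotting, and the second reduces to the first. Our proof uses neither result, and puts no condition on the linking numbers or the Alexander polynomial.

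Theorem~\ref{thm:optimal} is, to our knowledge, new even for knots. Extending work of Livingston \cite{Liv}, Kim \cite{Kim05} showed that every Seifert matrix of a knot with $\ga>0$ is realized by a knot with $\gtop>0$. Using Gilmer's Casson--Gordon bound \cite{Gil}, Feller and Lewark realized every Seifert matrix of a knot by one with $\gtop\geq r_d/(2(d-1))$, where $d$ is a prime power and $r_d$ is the minimal number of generators of the first homology of the $d$--fold branched cover \cite[Section~7]{FL18}. As a concrete open case they give a Seifert matrix of $10_{103}$ with $\ga=2$, for which they could not decide whether the largest slice genus is $1$ or $2$. By Theorem~\ref{thm:optimal} it is $2$.

\subsection{The algebraic genus via the Alexander module}
Both theorems rest on the following characterization. Write $X_L\subset S^3$ and $X_\Sigma\subset B^4$ for the exteriors of $L$ and of a slice surface $\Sigma$. Using the infinite cyclic cover of $X_\Sigma$, set
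\[
I(\Sigma)=\operatorname{im}\bigl(H_1(X_L;\Lambda)\to H_1(X_\Sigma;\Lambda)\bigr).
\]
For a matrix $B$ over $\Lambda$, let $B^*=B(t^{-1})^\top$. Call a square matrix $B$ \emph{$t$--skew} if $B=-tB^*$, and \emph{unimodular} if $\det B$ is a unit.

\begin{thm}\label{thm:char}
Let $L$ be an $r$--component link, $V$ any $m\times m$ Seifert matrix of $L$, and $g\geq0$ an integer. The following are equivalent.
\begin{enumerate}
\item $\ga(L)\leq g$.
\item $L$ has a slice surface $\Sigma$ of genus $g$ with $\pi_1(B^4\setminus\Sigma)\cong\Z$.
\item $L$ has a slice surface $\Sigma$ of genus $g$ with $I(\Sigma)=0$.
\item $tV-V^\top$ is the top-left block of a unimodular $t$--skew matrix of size $m+2g+r-1$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:equal} is the equivalence of (1) and (2). An algebraic criterion valid for all links, such as (4), was asked for in \cite[Section~1]{FPP}. For Theorem~\ref{thm:optimal} the important condition is (3). It allows $X_\Sigma$ to have a complicated fundamental group and a non-zero Alexander module, and it is weak enough that $L^2$--signatures can force it on \emph{every} slice surface of small genus.

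The tools for this last step are due to others. Tying knots into bands is the construction of \cite{Liv,Kim05}. The $L^2$--signatures of Cochran, Orr and Teichner \cite{COT} were turned into genus bounds by Cha \cite{Cha08}. We need their extension to amenable groups with torsion \cite{CO,Cha14}, which has been applied to the slice genus in \cite{CMP} and to knots with a fixed Seifert form in \cite{Kim17}. We apply these bounds to all finite quotients of $H_1(X_\Sigma;\Lambda)$ of prime power order at once, and so obtain the integral statement $I(\Sigma)=0$.

\subsection{Taylor's invariant and the range of the slice genus}
For knots, the best lower bound for $\gtop$ in terms of the Seifert form is Taylor's invariant \cite{Tay}. The corresponding problem for links is raised in \cite[Section~7]{FL18}. In Definition~\ref{def:genera} we extend Taylor's invariant to a link invariant $\gT$. It is defined like $\ga$, except that the block $W$ need only be algebraically slice. Let $\mathcal S(L)$ be the set of links whose Seifert matrices are S-equivalent to those of $L$.

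\begin{thm}\label{thm:range}
For all links $L$,
\[
\{\gtop(L')\mid L'\in\mathcal S(L)\}=\{g\in\Z\mid \gT(L)\leq g\leq\ga(L)\}.
\]
If $L$ is a knot and $V$ is any Seifert matrix of $L$, then each of these values is attained by a knot with Seifert matrix $V$.
\end{thm}

For links with several components, we do not know whether the smallest value can be attained with any prescribed Seifert matrix.

\subsection{The algebraic genus and stabilization}
Condition (4) of Theorem~\ref{thm:char} can be tested on any one Seifert matrix. Feller and Lewark left open whether the same is true of the original definition of $\ga$ \cite[Sections~2.1 and~5]{FL18}. It is not.

\begin{prop}\label{prop:stab}
Let $K$ be a knot with Seifert matrix
\[
V=\begin{pmatrix}3&1\\0&6\end{pmatrix}\oplus\begin{pmatrix}-1&-1\\0&-18\end{pmatrix}.
\]
Then $\ga(K)=1$, but no matrix congruent to $V$ has a non-empty top-left block $W$ with $\det(tW-W^\top)$ a unit.
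\end{prop}

\subsection{Structure of the paper}
Section~\ref{sec:alg} gives the definitions and converts $t$--skew matrices into Seifert matrices. Theorems~\ref{thm:char} and~\ref{thm:equal} are proved in Section~\ref{sec:Z}, Theorem~\ref{thm:optimal} in Section~\ref{sec:opt}, and Theorem~\ref{thm:range} in Section~\ref{sec:range}. Section~\ref{sec:stab} contains the proof of Proposition~\ref{prop:stab}.

\section{Seifert matrices and $t$--skew forms}\label{sec:alg}

\subsection{Definitions}
Links are oriented and non-empty, and Seifert surfaces are connected. An \emph{enlargement} of a square integer matrix $V$ is a matrix
\begin{equation}\label{eq:enl}
\begin{pmatrix}V&\xi&0\\0&0&1\\0&0&0\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}V&0&0\\ \xi^\top&0&0\\0&1&0\end{pmatrix},
\end{equation}
where $\xi$ is an integer column. \emph{S-equivalence} is generated by enlargement and integral congruence. We write
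\[
A_V=tV-V^\top,\qquad E=\begin{pmatrix}0&t\\-1&0\end{pmatrix}.
\]
These matrices are $t$--skew, and $E$ is unimodular.

An integer matrix $W$ is \emph{Alexander-trivial} if $A_W$ is unimodular. It is \emph{algebraically slice} if it has even size $2n$, satisfies $\det(W-W^\top)=1$, and vanishes as a bilinear form on a rank $n$ summand of $\Z^{2n}$. The empty matrix has both properties. We say that $W$ is a \emph{block of corank $k$} for a link $L$ if it arises by deleting the last $k$ rows and columns of a matrix S-equivalent to the Seifert matrices of $L$.

\begin{definition}\label{def:genera}
Let $L$ have $r$ components. Then $\ga(L)$ is the least $g$ such that $L$ has an Alexander-trivial block of corank $2g+r-1$, and $\gT(L)$ is the least $g$ such that $L$ has an algebraically slice block of corank $2g+r-1$.
\end{definition}

By \cite[Proposition~10]{FL18}, this agrees with the definition of $\ga$ in the introduction.

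Give $\Lambda$ the involution $\bar t=t^{-1}$. Sesquilinear forms are antilinear in the first variable, and $M^\vee$ denotes the module of antilinear maps $M\to\Lambda$. A form $\beta$ is \emph{$t$--skew} if $\beta(x,y)=-t\,\overline{\beta(y,x)}$.

We use some standard facts about $\Lambda$. It is a Noetherian factorial ring of global dimension two, and its quotients by maximal ideals are finite fields. Its localizations $\Lambda_\fp$ at primes of height one are discrete valuation rings, and their intersection is $\Lambda$. Finitely generated projective $\Lambda$--modules are free \cite{Swan}. If $M$ is finitely generated, then $M^\vee$ is the kernel of a map between finitely generated free modules. It is therefore projective, and so free.

\subsection{Linearization}
A matrix $B=\sum_iB_it^i$, with integer matrices $B_i$, is $t$--skew if and only if $B_{1-i}=-B_i^\top$ for all $i$. In that case
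\begin{equation}\label{eq:split}
B=tC-C^*,\qquad\text{where } C=\sum_{i\geq1}B_it^{i-1}.
\end{equation}
In particular, a $t$--skew matrix with entries in $\Z+\Z t$ equals $A_W$ for a unique integer matrix $W$. The following is a form of Higman's linearization trick \cite{Hig} that keeps control of a given linear block.

\begin{prop}\label{prop:lin}
Let $V$ be an $m\times m$ Seifert matrix of a link $L$, and let $B$ be a $t$--skew matrix of size $m+k$ with top-left block $A_V$. Then $L$ has a block $W$ of corank $k$ such that $A_W$ is congruent over $\Lambda$ to $B\oplus E^{\oplus s}$ for some $s\geq0$.
\end{prop}

\begin{proof}
View $B$ as the matrix of a form $\beta$ in a basis $x_1,\dots,x_m,y_1,\dots,y_k$. To \emph{add a pair} $e,f$ means to take the orthogonal sum with $E$, so that
\[
\beta(e,f)=t,\qquad\beta(f,e)=-1,\qquad\beta(e,e)=\beta(f,f)=0.
\]
We repeatedly add pairs and change the basis. The added vectors are counted among the $x$--vectors, so there are always $k$ $y$--vectors. At each stage, the matrix of $\beta$ on the $x$--vectors will be $A_{V'}$ for an iterated enlargement $V'$ of $V$.

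First use \eqref{eq:split} to write the matrix $(\beta(y_i,y_j))$ as $tC-C^*$. Add $k$ pairs $e_j,f_j$, and replace $y_j$ by $y_j'=y_j+e_j-\sum_lC_{lj}f_l$. Then
\[
\beta(y_i',y_j')=\beta(y_i,y_j)-tC_{ij}+\overline{C_{ji}}=0.
\]
So we may assume that $\beta$ vanishes on the $y$--vectors. On the $x$--vectors we have made $k$ enlargements with $\xi=0$.

Next, define the \emph{defect} to be the sum of the distances from $d$ to $\{0,1\}$, taken over all non-zero terms $ct^d$ of all the polynomials $\beta(x_i,y_j)$. Suppose it is positive. Choose a term $ct^d$ of some $\beta(x_i,y_j)$ with $d\notin\{0,1\}$, and add a pair $e,f$.
\begin{itemize}
\item If $d\geq2$, replace $x_i,y_j$ by $x_i'=x_i+t^{-1}f$ and $y_j'=y_j+ct^{d-1}e$. Then
\[
\beta(x_i',e)=-t,\quad \beta(x_i',f)=0,\quad\beta(e,y_j')=0,\quad\beta(f,y_j')=-ct^{d-1}.
\]
Appending $e,f$ to the $x$--vectors is an enlargement of the first kind in \eqref{eq:enl}.
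\item If $d\leq-1$, replace $x_i,y_j$ by $x_i'=x_i+te$ and $y_j'=y_j-ct^df$. Then
\[
\beta(f,x_i')=-t,\quad \beta(e,x_i')=0,\quad\beta(f,y_j')=0,\quad\beta(e,y_j')=-ct^{d+1}.
\]
Appending $f,e$ to the $x$--vectors is an enlargement of the second kind.
\end{itemize}
In both cases $\xi$ is minus the $i$th standard basis vector, and
\[
\beta(x_i',y_j')=\beta(x_i,y_j)-ct^d.
\]
No other entry of the previous matrix changes, and $e,f$ are orthogonal to all the unchanged basis vectors. So the defect drops by one.

When the defect reaches zero, all entries lie in $\Z+\Z t$. The matrix of $\beta$ is then $A_W$ for an integer matrix $W$, and we define $\widetilde V$ as follows:
\[
W=\begin{pmatrix}V'&W_{12}\\W_{21}&0\end{pmatrix},\qquad
\widetilde V=\begin{pmatrix}V'&W_{12}&0\\W_{21}&0&\mathrm{Id}_k\\0&0&0\end{pmatrix}.
\]
By construction $A_W$ is congruent to $B\oplus E^{\oplus s}$. The last $k$ rows of $\widetilde V$ vanish. Hence adding multiples of the last $k$ basis vectors to the others clears $W_{21}$ and changes nothing else. After reordering the basis, the result is a $k$--fold enlargement of $V'$. So $\widetilde V$ is S-equivalent to $V$, and $W$ is a block of corank $k$ for $L$.
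\end{proof}

\section{The $\Z$--slice genus}\label{sec:Z}

The topological input for Theorem~\ref{thm:char} is the following statement about arbitrary slice surfaces.

\begin{prop}\label{prop:embed}
Let $V$ be an $m\times m$ Seifert matrix of a link $L$, and let $\Sigma$ be a slice surface for $L$ with first Betti number $k$. Then
\[
A_V=P^*UP
\]
for a unimodular $t$--skew matrix $U$ of size $m+k$ and an $(m+k)\times m$ matrix $P$ over $\Lambda$ such that $\coker P^*$ is isomorphic to a subquotient of $I(\Sigma)$. Moreover, $P(1)$ has a left inverse over $\Z$.
\end{prop}

The idea is to close $\Sigma$ up with a Seifert surface. The intersection form of the exterior of the closed surface is divisible by $t-1$, and the quotient gives $U$.

\subsection{Exteriors of surfaces}
Locally flat surfaces have normal bundles \cite[Section~9.3]{FQ}. Their exteriors are compact manifolds, so all homology modules below are finitely generated. We compute cohomology with coefficients in $\Lambda$ from antilinear cochains, so that Poincar\'e duality is linear.

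Let $F$ be a Seifert surface of $L$ with Seifert matrix $V$. Regard $B^4$ as a hemisphere of $S^4$, push the interior of $F$ into the other hemisphere, and let $X_F$ be its exterior there. Then $S=\Sigma\cup-F$ is a closed connected oriented surface with $b_1(S)=m+k$, and its exterior is
\[
X=X_F\cup_{X_L}X_\Sigma.
\]
By Alexander duality, the integral homology groups of $X$ in degrees $1,2,3$ are $\Z,\Z^{m+k},0$, and those of $X_\Sigma$ are $\Z,\Z^k,0$. In both cases a meridian generates $H_1$. All $\Lambda$--coefficients come from the infinite cyclic cover of $X$.

The normal bundle of $S$ is trivial. Choose the trivialization $\partial X=S\times S^1$ so that curves on $S\times\{1\}$ are null-homologous in $X$. Then the cover of $\partial X$ is $S\times\R$, and $t-1$ annihilates $H_*(\partial X;\Lambda)$. Likewise $\partial X_\Sigma=X_L\cup(\Sigma\times S^1)$, and the cover of $\Sigma\times S^1$ is $\Sigma\times\R$.

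\begin{lemma}\label{lem:hom}
Multiplication by $t-1$ is bijective on every subquotient of $H_1(X_\Sigma;\Lambda)$ and of $H_1(X;\Lambda)$. The module $M=H_2(X;\Lambda)$ has rank $m+k$.
\end{lemma}

\begin{proof}
For $Z=X$ or $X_\Sigma$, consider the exact sequence
\[
\cdots\to H_i(Z;\Lambda)\xrightarrow{t-1}H_i(Z;\Lambda)\to H_i(Z;\Z)\to H_{i-1}(Z;\Lambda)\to\cdots.
\]
The map $H_1(Z;\Z)\to H_0(Z;\Lambda)$ is a surjection $\Z\to\Z$, hence injective. So $t-1$ is onto on $H_1(Z;\Lambda)$. By Nakayama's lemma, this module is annihilated by an element of $1+(t-1)\Lambda$, which proves the first statement. The sequence now gives
\[
0\to M\xrightarrow{t-1}M\to\Z^{m+k}\to0.
\]
So the localization of $M$ at the prime $(t-1)$ is free of rank $m+k$.
\end{proof}

For $Z=X$ or $X_F$, the universal coefficient spectral sequence gives an exact sequence
\begin{equation}\label{eq:uct}
H^2(Z;\Lambda)\xrightarrow{\ \mathrm{ev}\ }H_2(Z;\Lambda)^\vee\to\overline{\Ext^2_\Lambda(H_1(Z;\Lambda),\Lambda)},
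\end{equation}
because $\Ext^3_\Lambda$ vanishes. The last term becomes zero after localizing at any prime of height one.

We also use the standard computation for a pushed-in Seifert surface; see \cite{Ko}, and \cite{Pow} for links. The infinite cyclic cover of $X_F$ is a chain of $4$--balls glued along thickened copies of $F$. It follows that
\[
H_1(X_F;\Lambda)=0,\qquad H_2(X_F;\Lambda)\cong H_1(F;\Z)\otimes\Lambda=\Lambda^m,
\]
and that the equivariant intersection form has the matrix
\begin{equation}\label{eq:pushed}
(1-t)V+(1-t^{-1})V^\top=(t^{-1}-1)A_V.
\end{equation}
Other conventions replace $V$ by $-V$ or $\pm V^\top$. We choose the orientation of $S^4$ and the generator $t$ of the deck group so that \eqref{eq:pushed} holds.

\subsection{The unimodular form of a closed surface}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Let $\lambda$ be the Hermitian intersection form on $M=H_2(X;\Lambda)$. Setting $t=1$ in $\lambda(x,y)$ gives the intersection number of the images of $x$ and $y$ in $H_2(X;\Z)$. This is zero, since $X\subset S^4$. Hence
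\[
\lambda=(t^{-1}-1)\beta
\]
for a $t$--skew form $\beta\colon M\times M\to\Lambda$.

\begin{claim}\label{cl:local}
The adjoint $M\to M^\vee$, $y\mapsto\beta(\,\cdot\,,y)$, is onto after localizing at any prime $\fp$ of height one.
\end{claim}

Indeed, the adjoint of $\lambda$ is the composition
\[
H_2(X;\Lambda)\to H_2(X,\partial X;\Lambda)\cong H^2(X;\Lambda)\xrightarrow{\ \mathrm{ev}\ }M^\vee.
\]
The cokernel of the first map embeds in $H_1(\partial X;\Lambda)$, so it is annihilated by $t-1$. The last map is onto at $\fp$, by \eqref{eq:uct}. So for each $\varphi\in(M^\vee)_\fp$ there is $y\in M_\fp$ with $(t^{-1}-1)\varphi=\lambda(\,\cdot\,,y)$. As $M^\vee$ is torsion-free, $\varphi=\beta(\,\cdot\,,y)$. This proves the claim, including for $\fp=(t-1)$.

In particular, $\beta$ is non-degenerate on the vector space $M\otimes\Q(t)$. Let $M'$ be the image of $M$ in that space, and put
\[
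N=\{y\in M\otimes\Q(t)\mid\beta(M',y)\subset\Lambda\}\supset M'.
\]
The adjoint of $\beta$ identifies $N$ with $M^\vee$. So $N$ is free, of rank $m+k$ by Lemma~\ref{lem:hom}.

\begin{claim}
On $N$, the form $\beta$ takes values in $\Lambda$ and is unimodular.
\end{claim}

Let $x,y\in N$ and let $\fp$ have height one. By Claim~\ref{cl:local}, $ay\in M'$ for some $a\in\Lambda\setminus\fp$. Then $a\beta(x,y)=-t\,\overline{\beta(ay,x)}\in\Lambda$. So $\beta(x,y)$ lies in $\bigcap_\fp\Lambda_\fp=\Lambda$. Next, every element of $N^\vee$ is $\beta(\,\cdot\,,y)$ for a unique $y\in M\otimes\Q(t)$, and $y\in N$ because $M'\subset N$. This proves the claim.

Choose a basis of $N$. Let $U$ be the matrix of $\beta$, and let $P$ be the matrix of
\[
\Lambda^m=H_2(X_F;\Lambda)\to M\to N.
\]
Inclusion preserves intersection numbers, so $P^*UP=A_V$ by \eqref{eq:pushed}.

It remains to study $\coker P^*=\coker(P^*U)$. For the rest of the proof, all coefficients are $\Lambda$. Under $N\cong M^\vee$, the matrix $P^*U$ represents the restriction $H_2(X)^\vee\to H_2(X_F)^\vee$. Evaluation is natural, and it is onto for $X_F$ by \eqref{eq:uct}. Hence $\coker P^*$ is a quotient of
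\[
\coker\bigl(H^2(X)\to H^2(X_F)\bigr)\cong\operatorname{im}\bigl(H^2(X_F)\xrightarrow{\ \delta\ }H^3(X,X_F)\bigr).
\]
By excision $H^3(X,X_F)\cong H^3(X_\Sigma,X_L)$, and $\delta$ factors through the coboundary map $H^2(X_L)\to H^3(X_\Sigma,X_L)$. Poincar\'e--Lefschetz duality identifies the latter, up to sign, with the map
\[
H_1(X_L,\partial X_L)\to H_1(X_\Sigma,\Sigma\times S^1)
\]
induced by inclusion. So $\coker P^*$ is a subquotient of the image $I'$ of this map.

The map $q\colon H_1(X_\Sigma)\to H_1(X_\Sigma,\Sigma\times S^1)$ is onto, because $\Sigma\times\R$ is connected. So $I'=(t-1)I'$ by Lemma~\ref{lem:hom}. Each component of $\partial X_L$ has connected preimage in the cover, so $t-1$ annihilates $H_0(\partial X_L)$. Thus $(t-1)H_1(X_L,\partial X_L)$ lies in the image of $H_1(X_L)$, and
\[
I'=(t-1)I'\subset q(I(\Sigma)).
\]
Therefore $\coker P^*$ is a subquotient of $I(\Sigma)$.

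Finally, $t-1$ is onto on $\coker P^*$ by Lemma~\ref{lem:hom}. This says that $P(1)^\top$ is onto over $\Z$, so $P(1)$ has a left inverse.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:char} and~\ref{thm:equal}]
Put $k=2g+r-1$.

(1)$\Rightarrow$(2). This is \eqref{eq:FL}. To raise the genus to $g$, take connected sums with unknotted tori, which does not change the group of the complement.

(2)$\Rightarrow$(3). Here $H_1(X_\Sigma;\Lambda)=0$.

(3)$\Rightarrow$(4). Take $P$ and $U$ from Proposition~\ref{prop:embed}. As $I(\Sigma)=0$, the matrix $P^*$ is onto, so $P$ has a left inverse over $\Lambda$. The kernel of that left inverse is projective, hence free. So $P$ consists of the first $m$ columns of an invertible matrix $Q$ of size $m+k$. The matrix $Q^*UQ$ is unimodular and $t$--skew, with top-left block $A_V$.

(4)$\Rightarrow$(1). Proposition~\ref{prop:lin} gives a block $W$ of corank $k$ with $A_W$ unimodular.

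Theorem~\ref{thm:equal} follows from (1)$\Leftrightarrow$(2).
\end{proof}

\section{Optimality of the algebraic genus}\label{sec:opt}

\subsection{$L^2$--signatures}
Let $Y$ be a closed oriented $3$--manifold and $\phi\colon\pi_1(Y)\to\Gamma$ a homomorphism to a countable group. We write $\rho(Y,\phi)\in\R$ for the Cheeger--Gromov invariant, summed over the components if $Y$ is disconnected, and $\mathcal N\Gamma$ for the group von Neumann algebra. We use the following known facts.

\begin{itemize}
\item[(R1)] If $Y$ bounds a compact oriented topological $4$--manifold $Z$ over which $\phi$ extends, then
\[
\rho(Y,\phi)=\sign^{(2)}_\Gamma(Z)-\sign(Z).
\]
Here $\sign^{(2)}_\Gamma(Z)$ is the $L^2$--signature of the intersection form on $H_2(Z;\mathcal N\Gamma)$. Its absolute value is at most $\dim^{(2)}H_2(Z;\mathcal N\Gamma)$. See \cite[Section~5]{COT} and \cite[Sections~2.2 and~3.1]{Cha14}.
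\item[(R2)] For each $Y$ there is a constant $C(Y)$ with $|\rho(Y,\phi)|\leq C(Y)$ for all $\Gamma$ and $\phi$ \cite{CG}; see also \cite[Theorem~4.3]{CMP}.
\item[(R3)] Let $\Gamma=G\rtimes\Z$, where $G$ is a finite abelian $p$--group. Then $\Gamma$ is amenable and lies in Strebel's class $D(\Z/p)$ \cite[Lemma~6.8]{CO}. Hence, by \cite[Theorem~3.11]{Cha14}, every $Z$ as in (R1) satisfies
\[
\dim^{(2)}H_2(Z;\mathcal N\Gamma)\leq\dim_{\Z/p}H_2(Z;\Z/p).
\]
\item[(R4)] Let $S^3_0(J)$ be the zero surgery on a knot $J$, and suppose that the image of $\phi$ is cyclic of finite order $d$. Then, in terms of the Levine--Tristram signatures \cite[Lemma~8.7]{CO},
\[
\rho(S^3_0(J),\phi)=\frac1d\sum_{j=0}^{d-1}\sigma_J(e^{2\pi ij/d}).
\]
\end{itemize}

Let $J_\ell$ be the connected sum of $\ell$ copies of the trefoil of signature $+2$. Its signature at $e^{2\pi ix}$ is non-negative for all $x$, and equals $2\ell$ for $1/6<x<5/6$. For $d\geq2$, this interval contains at least $d/2$ of the numbers $j/d$. Indeed it contains at least $2d/3-1$ of them, which suffices for $d\geq6$, and it contains $d-1$ of them for $d\leq5$. So in the situation of (R4),
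\begin{equation}\label{eq:trefoil}
\rho(S^3_0(J_\ell),\phi)=0\ \text{ if }d=1,\qquad\rho(S^3_0(J_\ell),\phi)\geq\ell\ \text{ if }d\geq2.
\end{equation}

\subsection{Tying knots into the bands}
Let $F$ be a Seifert surface of a link $L$, written as a disk with $m$ bands. Choose disjoint disks in $S^3$, the $i$th of which meets $F$ exactly in a cocore of the $i$th band, lying in the interior of the disk. Let $\eta_1,\dots,\eta_m$ be their boundaries.

To \emph{tie a knot $J$ into the $i$th band}, replace a tubular neighbourhood of $\eta_i$ by the exterior $X_J$. The meridian of $J$ is glued to the longitude of $\eta_i$, and the longitude of $J$ to the meridian of $\eta_i$. The resulting manifold is again $S^3$, and the image of $F$ in it has the same Seifert matrix as $F$. Let $F(J)$ be the result of tying $J$ into all $m$ bands, and let $L(J)=\partial F(J)$.

\begin{prop}\label{prop:force}
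For all sufficiently large $\ell$, every slice surface $\Sigma$ for $L(J_\ell)$ with $g(\Sigma)\leq g(F)$ satisfies $I(\Sigma)=0$.
\end{prop}

\begin{proof}
Let $\Sigma_h$ be the connected oriented surface of genus $h$ with as many boundary components as $L$ has components. Form the closed $3$--manifold
\[
Y_h=X_L\cup(\Sigma_h\times S^1),
\]
gluing the circle factor to the meridians and $\partial\Sigma_h\times\{1\}$ to the longitudes $F\cap\partial X_L$. Choose
\begin{equation}\label{eq:ell}
\ell>m+\max_{0\leq h\leq g(F)}C(Y_h),
\end{equation}
and write $J=J_\ell$.

Let $\Sigma$ be a slice surface for $L(J)$ of genus $h\leq g(F)$, and let $Y=\partial X_\Sigma$. Trivialize the normal bundle of $\Sigma$ as in Section~\ref{sec:Z}. Each component of $\partial\Sigma\times\{1\}$ then has total linking number zero with $L(J)$, so it is the longitude given by $F(J)$. Hence $Y$ arises from $Y_h$ by replacing neighbourhoods of $\eta_1,\dots,\eta_m$ with copies of $X_J$. Suppose that $I(\Sigma)\neq0$.

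\medskip\noindent\emph{A representation.}
Let $\mu_i\subset Y$ be a meridian in the $i$th copy of $X_J$. The curves $\mu_i$ are Alexander dual to the cores of the bands, so they form a basis of $H_1(S^3\setminus F(J);\Z)$. Their lifts therefore generate $H_1(X_{L(J)};\Lambda)$ \cite[Theorem~6.5]{Lic}. So the lift of one of them, say $\mu_1$, has a non-zero class $a$ in $\mathcal A=H_1(X_\Sigma;\Lambda)$.

Choose a maximal ideal $\fm\subset\Lambda$ containing the annihilator of $a$. Then $a$ is non-zero in $\mathcal A_\fm$. By Krull's intersection theorem, $a\notin\fm^j\mathcal A$ for some $j$. The field $\Lambda/\fm$ is finite, say of characteristic $p$, so $G=\mathcal A/\fm^j\mathcal A$ is a finite abelian $p$--group. The quotient of $\pi_1(X_\Sigma)$ by its second derived subgroup is $\mathcal A\rtimes\Z$. We obtain a homomorphism
\[
\phi\colon\pi_1(X_\Sigma)\to\Gamma=G\rtimes\Z\qquad\text{with }\phi(\mu_1)\neq1.
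\]

\medskip\noindent\emph{An upper bound for $\rho$.}
The ordinary intersection form of $X_\Sigma\subset B^4$ vanishes. By (R1) and (R3),
\begin{equation}\label{eq:upper}
|\rho(Y,\phi)|\leq\dim_{\Z/p}H_2(X_\Sigma;\Z/p)=b_1(\Sigma)\leq m.
\end{equation}

\medskip\noindent\emph{A lower bound for $\rho$.}
We use the usual cobordism for a satellite operation; compare \cite[Lemma~2.3]{CHL}. Take $Y_h\times[0,1]$ and $m$ copies of $S^3_0(J)\times[0,1]$. At level $1$, identify the neighbourhood $T_i$ of $\eta_i$ with the surgery solid torus of the $i$th copy. This gives a $4$--manifold $Z$ whose boundary consists of $Y$, $-Y_h$ and $m$ copies of $-S^3_0(J)$. The group $\pi_1(Z)$ is the quotient of $\pi_1(Y)$ by the normal closure of the longitudes of the copies of $J$.

Each copy of $X_J$ is disjoint from $F(J)$, so $\phi$ maps its fundamental group into the abelian group $G$. Thus $\phi$ kills the longitudes and extends over $Z$. Let $\phi_0$ be the restriction of the extension to $Y_h$, and $\phi_i$ its restriction to the $i$th copy of $S^3_0(J)$. Then $\phi_i$ factors through $H_1(S^3_0(J);\Z)=\Z$, and its image is the finite cyclic group generated by $\phi(\mu_i)$.

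The coefficient system on the $i$th copy is therefore pulled back along a map $S^3_0(J)\to S^1$ that restricts to a homotopy equivalence on $T_i$. So $H_1(T_i)\to H_1(S^3_0(J))$ is injective, with coefficients in $\mathcal N\Gamma$ as well as in $\Q$. By the Mayer--Vietoris sequence, $H_2(\partial Z)\to H_2(Z)$ is onto for both coefficient systems, so both intersection forms of $Z$ vanish. Now (R1), (R2), \eqref{eq:trefoil} and \eqref{eq:ell} give
\[
\rho(Y,\phi)=\rho(Y_h,\phi_0)+\sum_{i=1}^m\rho(S^3_0(J),\phi_i)\geq-C(Y_h)+\ell>m.
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $F$ be a Seifert surface of $L$ with the given Seifert matrix, and let $L'=L(J_\ell)$ with $\ell$ as in Proposition~\ref{prop:force}. Then $L'$ has the same Seifert matrix, so $\ga(L')=\ga(L)$. A slice surface $\Sigma$ for $L'$ of minimal genus has $g(\Sigma)\leq g(F)$, and hence $I(\Sigma)=0$. By Theorem~\ref{thm:char}, $\ga(L')\leq g(\Sigma)=\gtop(L')$. The reverse inequality is \eqref{eq:FL}.
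\end{proof}

\section{The range of the slice genus}\label{sec:range}

We first find the smallest slice genus in $\mathcal S(L)$, and then fill in the values between the two extremes.

For a Seifert matrix $W$ of a knot, of size $2n$, the Blanchfield pairing on $\Lambda^{2n}/A_W\Lambda^{2n}$ is given, up to conventions, by
\begin{equation}\label{eq:bl}
(v,w)\mapsto(1-t)\,v^*A_W^{-1}w\in\Q(t)/\Lambda;
\end{equation}
see \cite{FP}. By a theorem of Kearton \cite{Kea}, $W$ is algebraically slice if and only if some submodule equals its own orthogonal complement under this pairing.

\begin{lemma}\label{lem:lower}
For all links $L$, $\gT(L)\leq\gtop(L)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a slice surface for $L$, and put $k=b_1(\Sigma)=2g(\Sigma)+r-1$. Take $V$, $P$ and $U$ as in Proposition~\ref{prop:embed}. Since $P(1)$ has a left inverse, we can append $k$ integer columns to $P$ to get a square matrix $Q$ with $\det Q(1)=\pm1$. Apply Proposition~\ref{prop:lin} to $Q^*UQ$. We obtain a block $W$ of corank $k$ with
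\[
A_W=Q_1^*U_1Q_1,
\]
where $U_1=U\oplus E^{\oplus s}$ is unimodular and $\det Q_1(1)=\pm1$. In particular $W-W^\top=A_W(1)$ is unimodular. So $W$ is a Seifert matrix of a knot, say of size $2n$.

Consider the submodule $H=Q_1^*\Lambda^{2n}/A_W\Lambda^{2n}$. The pairing \eqref{eq:bl} sends $(Q_1^*v,w)$ to $(1-t)v^*U_1^{-1}(Q_1^*)^{-1}w$. This lies in $\Lambda$ for all $v$ if and only if $(1-t)w\in Q_1^*\Lambda^{2n}$. As $\det Q_1(1)=\pm1$, multiplication by $1-t$ is bijective on $\coker Q_1^*$. So the condition is equivalent to $w\in Q_1^*\Lambda^{2n}$. Hence $H^\perp=H$, the block $W$ is algebraically slice, and $\gT(L)\leq g(\Sigma)$.
\end{proof}

The next construction follows Taylor's for knots \cite{Tay}.

\begin{lemma}\label{lem:realize}
Let $\widetilde V$ be S-equivalent to a Seifert matrix of an $r$--component link. Suppose that deleting its last $2g+r-1$ rows and columns leaves an algebraically slice matrix $W$. Then $\widetilde V$ is a Seifert matrix of a link with a smooth slice surface of genus $g$.
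\end{lemma}

\begin{proof}
Let $W$ have size $2n$. The form $\omega=\widetilde V-\widetilde V^\top$ is the sum of a unimodular form and a zero form of rank $r-1$, since S-equivalence preserves this property. It is unimodular on the span of the first $2n$ basis vectors, so that span splits off orthogonally. A rank $n$ summand on which $W$ vanishes is a Lagrangian there. Hence there is a basis
\[
a_1,b_1,\dots,a_{n+g},b_{n+g},c_1,\dots,c_{r-1}
\]
in which the $a_i,b_i$ are symplectic pairs, the $c_i$ span the radical of $\omega$, and $\widetilde V$ vanishes on the span of $a_1,\dots,a_n$.

Realize this basis by the cores of the bands of a standard surface of genus $n+g$ with $r$ boundary components. Embed the disk and the bands for $a_1,\dots,a_n$ in a plane in $S^3$. Then attach the other bands one at a time, twisting and linking them as $\widetilde V$ prescribes. The curves $a_1,\dots,a_n$ form an unlink with surface framing zero, and together they do not separate the surface. Surgery along disjoint disks that they bound in $B^4$ gives the required slice surface.
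\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Both $\gT$ and $\ga$ are constant on $\mathcal S(L)$. So Lemma~\ref{lem:lower} and \eqref{eq:FL} give the inclusion `$\subset$'.

For the converse, choose a matrix $\widetilde V$ realizing $\gT(L)$. By Lemmas~\ref{lem:realize} and~\ref{lem:lower}, it is the Seifert matrix of a surface $F_0$ with $\gtop(\partial F_0)=\gT(L)$. Write $F_0$ as a disk with $m$ bands, and choose $\ell$ for $F_0$ as in Proposition~\ref{prop:force}. Let $F_i$ be the result of tying $J_\ell$ into the first $i$ bands, and let $L_i=\partial F_i$. All the $L_i$ have Seifert matrix $\widetilde V$, and $\gtop(L_m)=\ga(L)$ by the proof of Theorem~\ref{thm:optimal}.

Removing the $i$th band from $F_{i-1}$ and from $F_i$ gives isotopic surfaces. So $L_{i-1}$ and $L_i$ are related by two oriented band moves. Attaching these two bands to a slice surface for either link gives a connected surface for the other, with Euler characteristic smaller by two. The links have the same number of components, so
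\[
|\gtop(L_i)-\gtop(L_{i-1})|\leq1.
\]
Hence $\gtop(L_i)$ takes every integer value from $\gT(L)$ to $\ga(L)$.

Now let $L$ be a knot. Taylor's invariant of a Seifert matrix of size $2h$ is $h-n$, where $n$ is the largest rank of a summand on which the Seifert form vanishes. It is invariant under algebraic concordance, and so under S-equivalence \cite{Tay}. A basis of such a summand extends to $n$ symplectic pairs, which span an algebraically slice block of size $2n$. Conversely, such a block contains such a summand. So $\gT(L)$ equals Taylor's invariant, and we may take $\widetilde V$ congruent to any given Seifert matrix of $L$.
\end{proof}

\section{A Seifert matrix that must be stabilized}\label{sec:stab}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Write $V=V_1\oplus-V_0$, and define $T$, by
\[
V_1=\begin{pmatrix}3&1\\0&6\end{pmatrix},\qquad
V_0=\begin{pmatrix}1&1\\0&18\end{pmatrix},\qquad
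T=\frac14\begin{pmatrix}2&6\\-1&5\end{pmatrix}.
\]
For every $2\times2$ integer matrix $W$,
\begin{equation}\label{eq:det}
\det A_W=(t-1)^2\det W+t\,(W_{12}-W_{21})^2.
\end{equation}
So $V_0$ and $V_1$ both have Alexander polynomial $\Delta=18(t-1)^2+t$. In particular $\ga(K)\geq1$, and $V$ itself is not Alexander-trivial.

One checks that $\det T=1$ and $T^\top V_1T=V_0$. The Blanchfield pairings of $V_0$ and $V_1$ are defined on $\Lambda/(\Delta)$--modules and take values in $\Delta^{-1}\Lambda/\Lambda$. Since $2$ is invertible in $\Lambda/(\Delta)$, they are unchanged by inverting $2$, and so $T$ induces an isometry between them. By Trotter's theorem \cite{Tro}, Seifert matrices of knots with isometric Blanchfield pairings are S-equivalent. Thus $V$ is S-equivalent to $V_0\oplus-V_0$. On the vectors $(1,0,1,0)$ and $(0,1,0,0)$, the latter form has the Alexander-trivial matrix $\left(\begin{smallmatrix}0&1\\0&18\end{smallmatrix}\right)$. Therefore $\ga(K)=1$.

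Suppose now that $V$ restricts to an Alexander-trivial matrix $W$ on two vectors $x,y\in\Z^4$. By \eqref{eq:det}, $\det W=0$ and $W_{12}-W_{21}=\pm1$. Put $\Omega=V-V^\top$ and
\[
D=\Omega^{-1}V=\begin{pmatrix}0&-6\\3&1\end{pmatrix}\oplus\begin{pmatrix}0&-18\\1&1\end{pmatrix}.
\]
Then $\Omega D=V$ and $D^\top\Omega D=18\,\Omega$. So the matrix of $\Omega$ on $x,y,Dx,Dy$ is
\[
\begin{pmatrix}W-W^\top&W\\-W^\top&18(W-W^\top)\end{pmatrix},
\]
whose Pfaffian is $18(W_{12}-W_{21})^2-\det W=18$. As $\Omega$ is unimodular, these four vectors span a subgroup of index $18$ in $\Z^4$.

Let $\mathcal O=\Z[z]/(z^2-z+18)$, and let $\mathfrak a\subset\mathcal O$ be the ideal with $\Z$--basis $3,z$. It has index $3$. The two blocks of $D$ describe multiplication by $z$ on $\mathfrak a$ in the basis $3,z$ and on $\mathcal O$ in the basis $1,z$. So we may identify $\Z^4$ with $\mathfrak a\oplus\mathcal O$, and then $\mathcal Ox+\mathcal Oy$ has index $54$ in $\mathcal O^2$. This index is the norm of $\det(x,y)$, which is an element $3a+bz$ of $\mathfrak a$. Hence $9a^2+3ab+18b^2=54$, that is,
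\[
(6a+b)^2+71b^2=216.
\]
This forces $|b|\leq1$. But neither $216$ nor $145$ is a square.
\end{proof}

\end{document}
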